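\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}{W^{s,p}_0(\Omega)}
\newcommand{\fpl}{(-\Delta)_p^s\,}

\title[An elementary proof of optimal solvability]{An elementary proof of optimal solvability\\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brezis-Oswald type theorem of Iannizzotto and Mugnai for the fractional $p$-Laplacian: the Dirichlet problem with a $(p-1)$-sublinear reaction has at most one positive solution, and it has one exactly when two asymptotic eigenvalues have the appropriate signs. The proof uses no regularity theory (not even boundedness of solutions), no Hopf's lemma, no eigenfunctions, and no approximating problems. It applies to every bounded open set.
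\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note concerns the nonlocal Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
\fpl u = f(x,u) & \text{in $\Omega$} \\
u > 0 & \text{in $\Omega$} \\
u = 0 & \text{in $\Omega^c$,}
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ ($N\ge1$) is a nonempty bounded open set, $p>1$, $s\in(0,1)$, and $\fpl$ is the fractional $p$-Laplacian, whose weak definition is recalled in Section \ref{sec2}. On the reaction we make the same assumptions as in \cite{IM}:
\begin{itemize}[leftmargin=1cm]
\item[${\bf H}$] $f:\Omega\times[0,\infty)\to\R$ is a Carath\'eodory function, and
\begin{enumerate}
\item\label{h1} for each $t\ge0$, the function $f(\cdot,t)$ belongs to $L^\infty(\Omega)$;
\item\label{h2} $f(x,t)\le c_0(1+t^{p-1})$ for a.e.\ $x\in\Omega$ and all $t\ge0$, with a constant $c_0>0$;
\item\label{h3} the quotient $g(x,t)=f(x,t)/t^{p-1}$ is strictly decreasing in $t>0$, for a.e.\ $x\in\Omega$.
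\end{enumerate}
\end{itemize}
In particular, $f(x,t)$ may tend to $-\infty$ arbitrarily fast as $t\to\infty$.

For the Laplacian, Brezis and Oswald \cite{BO} showed that such hypotheses yield uniqueness and a spectral characterization of existence. The extension to the $p$-Laplacian is due to D\'iaz and Sa\'a \cite{DS}. Problem \eqref{dir} was settled by Iannizzotto and Mugnai \cite{IM}, for $C^{1,1}$-domains in dimension $N\ge2$. Their argument relies on $L^\infty$-bounds, global H\"older regularity, boundary estimates, a fractional Hopf's lemma, and the theory of weighted eigenfunctions. For existence, it also needs a sequence of truncated problems, the convergence of the corresponding eigenvalues, and a submodularity inequality.

Boundary regularity has been avoided in several related settings. Biagi, Mugnai, and Vecchi \cite{BMV,BMV2} treat mixed local-nonlocal operators under a two-sided growth condition on $f$ (see also \cite{MPV} for nonlocal Robin conditions). Uniqueness is proved without Hopf's lemma by Mosconi \cite{M} for nonsmooth local energies, and by Qiu, Wu, and Zhou \cite{QWZ} for a class of nonlocal equations with measurable kernels. In \cite{BMV,M,QWZ}, solutions are first shown to be bounded. Klimsiak \cite{K} allows unbounded solutions, but deals with linear operators, by means of probabilistic potential theory.

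Our aim is to show that the full result of \cite{IM} follows from the compact embedding into $L^p(\Omega)$, an elementary convexity inequality, and the convergence theorems of Lebesgue integration. To state it, set
\[a_0(x)=\lim_{t\to0^+}g(x,t),\qquad a_\infty(x)=\lim_{t\to\infty}g(x,t).\]
These limits may be infinite, but $a_\infty\le f(\cdot,1)\le a_0$, so $a_0$ is bounded from below and $a_\infty$ from above. Hence, for $a=a_0$ and $a=a_\infty$, we can define
\begin{equation}\label{la1}
Q_a(v)=\|v\|^p-\int_{\{v\neq0\}}a(x)|v|^p\,dx,\qquad \lambda_1(a)=\inf_{v\in\w\setminus\{0\}}\frac{Q_a(v)}{\|v\|_p^p},
\end{equation}
with values in $\R\cup\{\pm\infty\}$, where $\|\cdot\|$ is the Gagliardo norm.

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a nonempty bounded open set, $p>1$, $s\in(0,1)$, and let ${\bf H}$ hold. Then:
\begin{enumerate}[label=$(\roman*)$]
\item there is at most one solution of \eqref{dir};
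\item a solution of \eqref{dir} exists if and only if $\lambda_1(a_0)<0<\lambda_1(a_\infty)$.
\end{enumerate}
\end{theorem}

Solutions are understood in the same weak sense as in \cite{IM}, so this contains \cite[Theorem 1.1]{IM}. The regularity results in Section 2 of that paper are not part of the statement, and we neither use nor reprove them. Section \ref{sec2} below contains our basic lemma. Uniqueness is proved in Section \ref{sec3}, and the two implications of $(ii)$ in Sections \ref{sec4} and \ref{sec5}.

The simplification comes from three observations. We describe them together with the earlier ideas on which they rest.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] A single sequence of test functions gives both the positivity of a solution $u$ and the inequality $\int_\Omega g(x,u)v^p\,dx\le\|v\|^p$, with neither $u$ nor $v$ assumed bounded (Lemma \ref{key}). Regularized quotients are the usual way to apply Picone's inequality, see \cite{AH,BS,LPPS,MPV}, and they underlie the minimum principles of \cite{BF,BMV}. The symmetric use of the inequality for uniqueness goes back to \cite{BO,DS}. The point here is that only an integrable lower bound for $g(x,u)v^p$ is needed, and ${\bf H}$ (\ref{h3}) supplies one in each application.
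\item[$(b)$] The condition $\lambda_1(a_\infty)>0$ is \emph{equivalent} to the coercivity of the energy (Lemma \ref{coe}). Thus the rescaling argument of \cite{BO,IM}, used there for sufficiency, gives necessity as well, and eigenfunctions are never needed.
\item[$(c)$] A minimizer $u$ of the energy solves the equation, although the energy need not be differentiable (Lemma \ref{eul}). It suffices to vary $u$ in the directions $\varphi\wedge(k-|u|)^+$ and to let $k\to\infty$. Varying a minimizer only where it is bounded is a known device for local problems, see \cite{DZ,P}. Here it replaces the whole truncation scheme of \cite{BO,IM}.
\end{itemize}

\vskip4pt
\noindent
{\bf Notations.} We write $\wedge$, $\vee$ for minimum and maximum, $t^\pm=(\pm t)\vee0$, and $j_p(t)=|t|^{p-2}t$. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$. Inequalities between functions are meant almost everywhere, and $C$ stands for positive constants which may vary from line to line. On $\R^N\times\R^N$ we use the shorthand
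\[Du(x,y)=u(x)-u(y),\qquad d\mu=\frac{dx\,dy}{|x-y|^{N+ps}}.\]

\section{Preliminaries}\label{sec2}

The space $\w$ consists of all $u\in L^p(\R^N)$ which vanish in $\Omega^c$ and satisfy
\[\|u\|^p=\iint|Du|^p\,d\mu<\infty.\]
Its cone of nonnegative functions is $\w_+$. The derivative of $\|\cdot\|^p/p$ at $u$ in the direction $\varphi$ is
\[\langle\fpl u,\varphi\rangle=\iint j_p(Du)\,D\varphi\,d\mu.\]
We need three standard facts about this space.
\begin{itemize}[leftmargin=1cm]
\item[$(W_1)$] If $u,v\in\w$ and $G$ is a Lipschitz function with $G(0,0)=0$, then $G(u,v)\in\w$. The norms of $|u|$, $u^\pm$, and $u\wedge n$ ($n>0$) do not exceed $\|u\|$. The function ${\rm d}_\Omega={\rm dist}(\cdot,\Omega^c)$ belongs to $\w$.
\item[$(W_2)$] $\|u\|_p\le C\|u\|$ for all $u\in\w$.
\item[$(W_3)$] Any bounded sequence in $\w$ has a subsequence $(u_n)$ converging a.e.\ to some $u\in\w$, with $\|u\|\le\liminf_n\|u_n\|$ and $|u_n|\le h$ for a fixed $h\in L^p(\Omega)$.
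\end{itemize}
Property $(W_1)$ is immediate from the definition of the norm (note that ${\rm d}_\Omega$ is Lipschitz with compact support). For $(W_2)$, restrict the double integral to $\Omega\times B$, where $B$ is a ball disjoint from $\Omega$. Property $(W_3)$ follows from Fatou's lemma and the compactness of the embedding $W^{s,p}(B')\hookrightarrow L^p(B')$, for a ball $B'\supset\Omega$ \cite[Theorem 7.1]{DPV}. By $(W_1)$, the infimum in \eqref{la1} can be taken over $\w_+\setminus\{0\}$.

As in \cite{IM}, we put $f(x,t)=f(x,0)$ for $t<0$, and we consider the weak equation
\begin{equation}\label{wsl}
\langle\fpl u,\varphi\rangle=\int_\Omega f(x,u)\varphi\,dx\quad\text{for all $\varphi\in\w$.}
\end{equation}
The left-hand side is finite, so \eqref{wsl} includes the requirement $f(\cdot,u)\varphi\in L^1(\Omega)$. A \emph{solution} of \eqref{dir} is a function $u\in\w$ which satisfies \eqref{wsl} and is positive in $\Omega$. By Lemma \ref{key} below, one may equivalently ask for \eqref{wsl} and $u\neq0$.

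Next we collect the consequences of ${\bf H}$, tacitly discarding a null set of points $x$. For $k\in\N$ let $C_k=\|g(\cdot,k)\|_\infty$. By monotonicity of $g(x,\cdot)$ and continuity of $f(x,\cdot)$,
\begin{equation}\label{low}
f(x,t)\ge-C_k\,t^{p-1}\quad\text{for $0\le t\le k$.}
\end{equation}
So $f(x,0)\ge0$, and, by ${\bf H}$ (\ref{h2}), $f$ is bounded on $\Omega\times[-k,k]$. The primitive $F(x,t)=\int_0^tf(x,\tau)\,d\tau$ satisfies
\begin{equation}\label{upp}
F(x,t)\le F(x,t^+)\le C(1+|t|^p)\quad\text{for all $t\in\R$.}
\end{equation}
For $t>0$ we have $F(x,t)/t^p=\int_0^1g(x,\tau t)\tau^{p-1}\,d\tau$. This quantity decreases with $t$, and by monotone convergence
\begin{equation}\label{lim}
\lim_{t\to0^+}\frac{pF(x,t)}{t^p}=a_0(x),\qquad \lim_{t\to\infty}\frac{pF(x,t)}{t^p}=\inf_{t>0}\frac{pF(x,t)}{t^p}=a_\infty(x).
\end{equation}
By \eqref{upp}, the energy
\[\Phi(u)=\frac{\|u\|^p}{p}-\int_\Omega F(x,u)\,dx\]
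is well defined on $\w$, with values in $\R\cup\{+\infty\}$.

The discrete Picone inequality is well known (see \cite{A}, \cite[Proposition 4.2]{BF}), but its proof is short enough to be included.

\begin{lemma}\label{pic}
For all $a,b>0$ and $c,d\ge0$,
\[j_p(a-b)\Big(\frac{c^p}{a^{p-1}}-\frac{d^p}{b^{p-1}}\Big)\le|c-d|^p.\]
\end{lemma}
\begin{proof}
The case $a=b$ is trivial, so by symmetry let $a>b$. Then $c/a$ is the convex combination of $d/b$ and $(c-d)/(a-b)$ with weights $b/a$ and $(a-b)/a$. Using the convexity of $|\cdot|^p$ and multiplying by $a$, we get
\[\frac{c^p}{a^{p-1}}\le\frac{d^p}{b^{p-1}}+\frac{|c-d|^p}{(a-b)^{p-1}}.\qedhere\]
\end{proof}

The following lemma contains all we need to know about solutions.

\begin{lemma}\label{key}
Assume ${\bf H}$, and let $u\in\w\setminus\{0\}$ satisfy \eqref{wsl}. Then:
\begin{enumerate}[label=$(\roman*)$]
\item $u>0$ in $\Omega$;
\item if $v\in\w_+$ and $g(\cdot,u)v^p$ is bounded from below by an integrable function, then
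\[\int_\Omega g(x,u)v^p\,dx\le\|v\|^p.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The map $t\mapsto t^-$ is nonincreasing and $1$-Lipschitz, so $j_p(Du)\,D(u^-)\le-|D(u^-)|^p$. Choosing $\varphi=u^-$ in \eqref{wsl} gives
\[-\|u^-\|^p\ge\int_\Omega f(x,0)u^-\,dx\ge0,\]
hence $u\ge0$. Given $v\in\w_+$ and $n\in\N$, set
\[\varphi_n=\frac{(v\wedge n)^p}{(u+1/n)^{p-1}},\qquad P_n=|Dv|^p-j_p(Du)\,D\varphi_n.\]
For fixed $n$, $\varphi_n$ is a Lipschitz function of $(u,v)\in[0,\infty)^2$ vanishing at the origin, so $\varphi_n\in\w$. Lemma \ref{pic}, applied to the values of $u+1/n$ and $v\wedge n$ at $x$ and $y$, yields
\[j_p(Du)\,D\varphi_n\le|D(v\wedge n)|^p\le|Dv|^p.\]
Thus $P_n\ge0$, and \eqref{wsl} with $\varphi=\varphi_n$ reads
\begin{equation}\label{ide}
\iint P_n\,d\mu+\int_\Omega f(x,u)\varphi_n\,dx=\|v\|^p.
\end{equation}

$(i)$ Take $v={\rm d}_\Omega\wedge(1-u)^+\in\w_+$. Since $u<1$ wherever $v>0$, by \eqref{low} we have $f(x,u)\varphi_n\ge-C_1v^p$ in $\Omega$. So, by \eqref{ide}, the integrals $\iint P_n\,d\mu$ are bounded. Let $Z=\{y\in\Omega:u(y)=0\}$, and note that $0<v\le1$ on $Z$. If $u(x)>0$ and $y\in Z$, then
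\[P_n(x,y)\ge u(x)^{p-1}\big(\varphi_n(y)-\varphi_n(x)\big)\ge n^{p-1}u(x)^{p-1}v(y)^p-v(x)^p\to\infty.\]
By Fatou's lemma, $\{u>0\}\times Z$ is a null set. The first factor has positive measure, so $Z$ is null.

$(ii)$ By $(i)$, we have $0\le\varphi_n\le v^p/u^{p-1}$ and $\varphi_n\to v^p/u^{p-1}$ in $\Omega$. So the functions $f(\cdot,u)\varphi_n$ converge to $g(\cdot,u)v^p$ and are bounded from below by $-(g(\cdot,u)v^p)^-\in L^1(\Omega)$. Drop the first term in \eqref{ide} and apply Fatou's lemma.
\end{proof}

Finally, if $u$ solves \eqref{dir}, then \eqref{wsl} with $\varphi=u$ shows that $g(\cdot,u)u^p\in L^1(\Omega)$ and
\begin{equation}\label{neh}
\int_\Omega g(x,u)u^p\,dx=\|u\|^p.
\end{equation}

\section{Uniqueness}\label{sec3}

Here we apply Lemma \ref{key} with a second solution in the role of $v$.

\begin{proposition}\label{uni}
Assume ${\bf H}$. If $u$, $v$ are solutions of \eqref{dir}, then $u=v$.
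\end{proposition}
\begin{proof}
The function $m=|g(\cdot,u\vee v)|(u\vee v)^p$ is integrable, since at each point it equals $|g(\cdot,u)|u^p$ or $|g(\cdot,v)|v^p$. By ${\bf H}$ (\ref{h3}),
\[g(x,u)v^p\ge g(x,u\vee v)v^p\ge-m.\]
So Lemma \ref{key} $(ii)$ applies. Together with \eqref{neh} for $v$, it shows that $g(\cdot,u)v^p\in L^1(\Omega)$ and
\[\int_\Omega\big(g(x,u)-g(x,v)\big)v^p\,dx\le0.\]
Adding the same inequality with $u$ and $v$ exchanged, we find
\[\int_\Omega\big(g(x,u)-g(x,v)\big)(v^p-u^p)\,dx\le0.\]
By ${\bf H}$ (\ref{h3}) the integrand is positive wherever $u\neq v$, and it vanishes elsewhere. Hence $u=v$.
\end{proof}

\section{Existence/I: necessary condition}\label{sec4}

We begin with two reformulations of the condition at infinity. The first will be used in this section, the second in the next one.

\begin{lemma}\label{coe}
Assume ${\bf H}$. The following are equivalent:
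\begin{enumerate}[label=$(\roman*)$]
\item $\lambda_1(a_\infty)>0$;
\item $Q_{a_\infty}(v)>0$ for all $v\in\w_+\setminus\{0\}$;
\item $\Phi(u)\to+\infty$ as $\|u\|\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $(i)$ implies $(ii)$.

$(ii)\Rightarrow(iii)$. Suppose that $\Phi(u_n)\le C$ while $1\le\rho_n=\|u_n\|\to\infty$. Set $v_n=u_n^+/\rho_n$, so that $\|v_n\|\le1$. By $(W_3)$, along a subsequence we have $v_n\to v\in\w_+$ a.e., with $\|v\|\le1$ and $v_n\le h\in L^p(\Omega)$. Dividing the inequality $\Phi(u_n)\le C$ by $\rho_n^p/p$ and using \eqref{upp}, we get
\[1\le\frac{C}{\rho_n^p}+\int_\Omega\frac{pF(x,\rho_nv_n)}{\rho_n^p}\,dx.\]
Again by \eqref{upp}, the integrand is at most $C(\rho_n^{-p}+v_n^p)\le C(1+h^p)$. In particular, its upper limit is nonpositive on $\{v=0\}$. On $\{v>0\}$ it tends to $a_\infty v^p$, by \eqref{lim}. Fatou's lemma now gives
\[1\le\int_{\{v>0\}}a_\infty(x)v^p\,dx.\]
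Thus $v\neq0$ and $Q_{a_\infty}(v)\le\|v\|^p-1\le0$, contradicting $(ii)$.

$(iii)\Rightarrow(i)$. Choose $R>0$ such that $p\Phi(v)\ge1$ whenever $\|v\|=R$. For $v\in\w_+$ with $\|v\|=R$, by \eqref{lim} and $(W_2)$ we have
\[Q_{a_\infty}(v)\ge p\Phi(v)\ge1\ge\frac{\|v\|_p^p}{(CR)^p}.\]
By homogeneity, $\lambda_1(a_\infty)\ge(CR)^{-p}>0$.
\end{proof}

\begin{proposition}\label{nec}
Assume ${\bf H}$. If \eqref{dir} has a solution $u$, then $\lambda_1(a_0)<0<\lambda_1(a_\infty)$.
\end{proposition}
\begin{proof}
By ${\bf H}$ (\ref{h3}) we have $a_\infty<g(\cdot,u)<a_0$ in $\Omega$. The second inequality and \eqref{neh} give $Q_{a_0}(u)<0$, so $\lambda_1(a_0)<0$.

It remains to check condition $(ii)$ of Lemma \ref{coe}. Let $v\in\w_+\setminus\{0\}$. If $Q_{a_\infty}(v)=+\infty$ we are done. Otherwise $a_\infty v^p$ is integrable on $\{v>0\}$, where it is a strict lower bound for $g(\cdot,u)v^p$. So Lemma \ref{key} $(ii)$ yields
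\[\int_{\{v>0\}}a_\infty(x)v^p\,dx<\int_\Omega g(x,u)v^p\,dx\le\|v\|^p,\]
that is, $Q_{a_\infty}(v)>0$.
\end{proof}

\section{Existence/II: sufficient condition}\label{sec5}

We obtain the solution by minimizing $\Phi$. First we show that the lack of a growth condition from below does not affect the Euler-Lagrange equation.

\begin{lemma}\label{eul}
Assume ${\bf H}$. Every minimizer $u$ of $\Phi$ in $\w$ satisfies \eqref{wsl}.
\end{lemma}
\begin{proof}
Since $\Phi(u)\le\Phi(0)=0$, we have $F(\cdot,u)\in L^1(\Omega)$. By linearity, it suffices to prove \eqref{wsl} for $\varphi\in\w_+$. For $k\in\N$ set
\[\varphi_k=\varphi\wedge(k-|u|)^+\in\w_+.\]
Then $\varphi_k\le k$, and for $|t|\le1$ we have $|u+t\varphi_k|\le k$ on $\{\varphi_k>0\}$. Since $f$ is bounded on $\Omega\times[-k,k]$, the function $t\mapsto\Phi(u+t\varphi_k)$ is finite on $(-1,1)$ and can be differentiated under the integral sign. It has a minimum at $t=0$, so
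\[\iint j_p(Du)\,D\varphi_k\,d\mu=\int_\Omega f(x,u)^+\varphi_k\,dx-\int_\Omega f(x,u)^-\varphi_k\,dx.\]
As $k\to\infty$, $\varphi_k$ increases pointwise to $\varphi$. We have $|D\varphi_k|\le|D\varphi|+|Du|$, and $|Du|^{p-1}(|D\varphi|+|Du|)$ is $\mu$-integrable by H\"older's inequality. So the left-hand side tends to $\langle\fpl u,\varphi\rangle$ by dominated convergence. On the right we apply monotone convergence to both integrals. The first limit is finite by ${\bf H}$ (\ref{h2}), hence so is the second. Thus $f(\cdot,u)\varphi\in L^1(\Omega)$ and \eqref{wsl} holds.
\end{proof}

The rest is the direct method, as in \cite{BO,IM}.

\begin{proposition}\label{suf}
Assume ${\bf H}$. If $\lambda_1(a_0)<0<\lambda_1(a_\infty)$, then \eqref{dir} has a solution.
\end{proposition}
\begin{proof}
Pick $v\in\w_+$ with $Q_{a_0}(v)<0$, and set $w_n=(v\wedge n)/n$. We have $0\le w_n\le1$, so $pn^pF(x,w_n)\ge-C_1v^p$ by \eqref{low}. Besides, $pn^pF(x,w_n)$ vanishes on $\{v=0\}$, and by \eqref{lim} it tends to $a_0v^p$ on $\{v>0\}$. Since $n\|w_n\|\le\|v\|$, Fatou's lemma gives
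\[\limsup_n\,pn^p\Phi(w_n)\le Q_{a_0}(v)<0.\]
Therefore $\inf\Phi<0$.

By Lemma \ref{coe}, a minimizing sequence $(u_n)$ for $\Phi$ is bounded in $\w$. Pass to a subsequence with limit $u$ as in $(W_3)$. Then $F(x,u_n)\to F(x,u)$ a.e., and $F(x,u_n)\le C(1+h^p)$ by \eqref{upp}. So, by Fatou's lemma,
\[\Phi(u)\le\liminf_n\Phi(u_n)=\inf\Phi<0.\]
Hence $u$ is a nonzero minimizer of $\Phi$. It satisfies \eqref{wsl} by Lemma \ref{eul}, and it is positive in $\Omega$ by Lemma \ref{key} $(i)$.
\end{proof}

\noindent
{\bf Conclusion.} Part $(i)$ of Theorem \ref{main} is Proposition \ref{uni}, and part $(ii)$ consists of Propositions \ref{nec} and \ref{suf}.

\begin{thebibliography}{99}

\bibitem{AH} W.\ Allegretto, Y.X.\ Huang, A Picone's identity for the $p$-Laplacian and applications, {\em Nonlinear Anal.} {\bf 32} (1998) 819--830.

\bibitem{A} S.\ Amghibech, On the discrete version of Picone's identity, {\em Discrete Appl. Math.} {\bf 156} (2008) 1--10.

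\bibitem{BMV} S.\ Biagi, D.\ Mugnai, E.\ Vecchi, A Brezis-Oswald approach for mixed local and nonlocal operators, {\em Commun. Contemp. Math.} {\bf 26} (2024), arXiv:2103.11382.

\bibitem{BMV2} S.\ Biagi, D.\ Mugnai, E.\ Vecchi, Necessary condition in a Brezis-Oswald-type problem for mixed local and nonlocal operators, {\em Appl. Math. Lett.} {\bf 132} (2022) 108177.

\bibitem{BF} L.\ Brasco, G.\ Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, {\em Kodai Math. J.} {\bf 37} (2014) 769--799.

\bibitem{BS} L.\ Brasco, M.\ Squassina, Optimal solvability for a nonlocal problem at critical growth, {\em J. Differential Equations} {\bf 264} (2018) 2242--2269.

\bibitem{BO} H.\ Brezis, L.\ Oswald, Remarks on sublinear elliptic equations, {\em Nonlinear Anal.} {\bf 10} (1986) 55--64.

\bibitem{DZ} M.\ Degiovanni, S.\ Zani, Euler equations involving nonlinearities without growth conditions, {\em Potential Anal.} {\bf 5} (1996) 505--512.

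\bibitem{DS} J.I.\ D\'iaz, J.E.\ Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, {\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 305} (1987) 521--524.

\bibitem{DPV} E.\ Di Nezza, G.\ Palatucci, E.\ Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, {\em Bull. Sci. Math.} {\bf 136} (2012) 521--573.

\bibitem{IM} A.\ Iannizzotto, D.\ Mugnai, Optimal solvability for the fractional $p$-Laplacian with Dirichlet conditions, {\em Fract. Calc. Appl. Anal.} {\bf 27} (2024), arXiv:2206.08685.

\bibitem{K} T.\ Klimsiak, Positive solutions for sublinear equations with compact positivity-improving resolvent, preprint (2026), arXiv:2605.10570.

\bibitem{LPPS} T.\ Leonori, I.\ Peral, A.\ Primo, F.\ Soria, Basic estimates for solutions of a class of nonlocal elliptic and parabolic equations, {\em Discrete Contin. Dyn. Syst.} {\bf 35} (2015) 6031--6068.

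\bibitem{M} S.\ Mosconi, A non-smooth Brezis-Oswald uniqueness result, arXiv:2212.07353.

\bibitem{MPV} D.\ Mugnai, A.\ Pinamonti, E.\ Vecchi, Towards a Brezis-Oswald-type result for fractional problems with Robin boundary conditions, {\em Calc. Var. Partial Differential Equations} {\bf 59} (2020) art.\ 43.

\bibitem{P} A.C.\ Ponce, {\em Elliptic PDEs, measures and capacities}, EMS Tracts in Mathematics 23, European Mathematical Society, Z\"urich, 2016.

\bibitem{QWZ} C.\ Qiu, P.\ Wu, Y.\ Zhou, A rearrangement optimization problem for nonlocal $p$-Laplacian-type operators, preprint (2026), arXiv:2611.38634.

\end{thebibliography}

\end{document}
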